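\documentclass{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\SSP}{\mathbf{SSP}}
\newcommand{\KP}{\mathbf{KP}}
\newcommand{\SMP}{\mathbf{SMP}}
\newcommand{\Log}{\mathsf{L}}
\newcommand{\NL}{\mathsf{NL}}
\newcommand{\NP}{\mathsf{NP}}
\newcommand{\RP}{\mathsf{RP}}
\newcommand{\LogCFL}{\mathsf{LogCFL}}

\begin{document}

\title{Subset sum problems in nilpotent, solvable, and linear groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Myasnikov, Nikolaev, and Ushakov \cite{MNU} proposed to study subset sum and knapsack over an arbitrary finitely generated (f.g.) group $G$. Both problems concern the equation $g_1^{x_1}\cdots g_k^{x_k}=g$, where $g_1,\ldots,g_k,g\in G$ are written as words in the generators. The \emph{subset sum problem} asks for a solution in $\{0,1\}^k$, and the \emph{knapsack problem} for a solution in $\N^k$. For $G=\Z$ these are the classical problems with unary input, which lie in $\mathsf{TC}^0$ \cite{EJT}.

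The basic question is which algebraic properties of $G$ govern the complexity. For solvable groups, the following is known:
\begin{itemize}
\item Subset sum is in polynomial time for virtually nilpotent groups. It is $\NP$-complete for $\Z\wr\Z$, $\mathrm{BS}(1,2)$, and non-abelian free metabelian groups \cite{MNU}.
\item K\"onig, Lohrey, and Zetzsche \cite{KLZ} lowered the bound for virtually nilpotent groups to $\NL$ (nondeterministic logspace) and found a polycyclic group with an $\NP$-complete subset sum problem. They asked whether deterministic logspace suffices for the Heisenberg group $H_3(\Z)$.
\item Nikolaev and Ushakov \cite{NU} proved $\NP$-completeness for every polycyclic group that is not virtually nilpotent.
\item Subset sum and knapsack are $\NP$-complete for lamplighter groups \cite{MT,GKLZ}.
\end{itemize}
These hardness proofs need concrete information about the group, such as a distorted subgroup or an explicit family of independent commuting elements. No such description is available for the uncountably many f.g.\ solvable groups. Moreover, there is no general way to transfer hardness from a quotient of $G$ to $G$.

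In this paper we classify subset sum over all f.g.\ virtually solvable groups. We prove the following results:
\begin{itemize}
\item For every f.g.\ virtually solvable group that is not virtually nilpotent, subset sum is $\NP$-hard under randomized reductions. So are knapsack and submonoid membership. Thus, unless $\NP=\RP$, \emph{a f.g.\ virtually solvable group has a polynomial time subset sum problem if and only if it is virtually nilpotent}, that is, if and only if it has polynomial growth.
\item If the group is in addition linear or metabelian, then subset sum is $\NP$-complete under deterministic logspace reductions.
\item Subset sum is $\NL$-complete for every f.g.\ virtually nilpotent group that is not virtually abelian, and it is in $\Log$ (deterministic logspace) for f.g.\ virtually abelian groups. In particular, the question from \cite{KLZ} has a negative answer unless $\Log=\NL$.
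\item Among all f.g.\ linear groups, subset sum is in $\Log$ exactly for the virtually abelian ones (unless $\Log=\NL$), and in $\NL$ exactly for the virtually nilpotent ones (unless $\NL=\LogCFL$).
\item Membership in a fixed product of three abelian subgroups of a direct power of $H_3(\Z)$ is undecidable. This settles the other problem left open in \cite{KLZ}, where four subgroups were needed. For two subgroups of a polycyclic group the problem is decidable \cite{LW}.
\end{itemize}
The first result rests on a dichotomy. We encode an exact cover problem by random group elements. Since these need not commute, a correct cover misses the target by an error in the commutator subgroup. Either a few independently sampled errors suffice to correct this error, or the errors are so varied that they can serve as the random elements of a new encoding, one step further down the derived series. In a solvable group, the second alternative can occur only a bounded number of times. We do not know whether randomness can be avoided in this generality.

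\section{Nilpotent and solvable groups}

We write $[x,y]=x^{-1}y^{-1}xy$ and $G'=[G,G]$. The \emph{derived series} is given by $G^{(0)}=G$ and $G^{(i+1)}=(G^{(i)})'$, and $G$ is \emph{solvable} if $G^{(d)}=1$ for some $d$. A group is \emph{nilpotent-by-abelian} if it has a nilpotent normal subgroup with abelian quotient. It has a property \emph{virtually} if a subgroup of finite index has that property. A \emph{linear} group is a group of matrices over a field.

The \emph{discrete Heisenberg group} $H_3(\Z)$ consists of the matrices
\[
(a,b,c):=\begin{pmatrix}1&a&c\\0&1&b\\0&0&1\end{pmatrix},\qquad a,b,c\in\Z .
\]
In this notation,
\begin{equation}\label{eq-heis}
(a,b,c)(a',b',c')=(a+a',\;b+b',\;c+c'+ab').
\end{equation}
We use the following classical results.

\begin{theorem}[Rosenblatt \cite{Ros}]\label{thm-rosenblatt}
A f.g.\ solvable group that is not virtually nilpotent contains a free subsemigroup of rank two.
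\end{theorem}

\begin{theorem}[P.~Hall \cite{Hall}]\label{thm-hall}
If $N$ is a nilpotent normal subgroup of $G$ and $G/N'$ is nilpotent, then $G$ is nilpotent.
\end{theorem}

\begin{theorem}[Tits \cite{Tits}; Lie, Kolchin, Mal'cev, see \cite{LR}]\label{thm-tits}
A f.g.\ linear group contains a free group of rank two or is virtually solvable. A solvable linear group is virtually nilpotent-by-abelian.
\end{theorem}

The next lemma is standard.

\begin{lemma}\label{lem-contains-heis}
A f.g.\ virtually nilpotent group that is not virtually abelian contains $H_3(\Z)$.
\end{lemma}

\begin{proof}
The group has a torsion-free nilpotent subgroup $N$ of finite index (see \cite{LR}), and $N$ is not abelian. Take a non-central element $x$ of the second center of $N$, and $y\in N$ with $[x,y]\neq1$. Then $[x,y]$ is central and has infinite order. So there is a homomorphism $H_3(\Z)\to N$ that is injective on the center. It is injective, since every non-trivial normal subgroup of a nilpotent group meets the center non-trivially.
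\end{proof}

\section{Subset sum and knapsack problems in groups}

A \emph{subproduct} of a list $g_1,\ldots,g_k$ is an element $g_1^{\varepsilon_1}\cdots g_k^{\varepsilon_k}$ with all $\varepsilon_i\in\{0,1\}$. For a fixed f.g.\ group $G$ we consider three problems. In each, the input consists of $g_1,\ldots,g_k,g\in G$, given as words over a finite symmetric generating set.
\begin{itemize}
\item Subset sum, $\SSP(G)$: Is $g$ a subproduct of $g_1,\ldots,g_k$?
\item Knapsack, $\KP(G)$: Is $g=g_1^{x_1}\cdots g_k^{x_k}$ for some $x_1,\ldots,x_k\in\N$?
\item Submonoid membership, $\SMP(G)$: Does $g$ lie in the submonoid generated by $g_1,\ldots,g_k$?
\end{itemize}
We call $g_1,\ldots,g_k$ the \emph{items} and $g$ the \emph{target}. By substituting words for generators, each problem for a f.g.\ subgroup of $G$ reduces in logspace to the same problem for $G$.

Unless stated otherwise, hardness refers to logspace many-one reductions. A problem $\Pi$ is \emph{$\NP$-hard under randomized reductions} if $\NP\subseteq\RP^{\Pi}$. This means that every language in $\NP$ has a probabilistic polynomial time algorithm with oracle $\Pi$ that rejects all non-members and accepts every member with probability at least $1/2$. If such a $\Pi$ is solvable in polynomial time, then $\NP=\RP$.

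The class $\LogCFL$ consists of the problems that are logspace reducible to a context-free language. We have $\Log\subseteq\NL\subseteq\LogCFL\subseteq\mathsf{P}$. Two known results will be needed.

\begin{theorem}[\cite{KLZ}]\label{thm-NL-upper}
Let $G$ be f.g.\ virtually nilpotent. One can decide in $\NL$ whether a given acyclic automaton accepts a word representing a given element of $G$. In particular, $\SSP(G)\in\NL$.
\end{theorem}

\begin{theorem}[\cite{LZ}]\label{thm-free}
Subset sum for the free group of rank two is $\LogCFL$-hard.
\end{theorem}

\section{Subset sum problems in nilpotent groups}

We begin with the virtually abelian case, where solutions can be counted modulo small primes.

\begin{theorem}\label{thm-abelian}
If $G$ is f.g.\ virtually abelian, then $\SSP(G)\in\Log$.
\end{theorem}

\begin{proof}
Let $A\cong\Z^d$ have finite index in $G$, with right coset representatives $r_1=1,r_2,\ldots,r_m$. Identify $\Z[A]$ with the ring of Laurent polynomials in $d$ variables. For $h\in G$ let $\rho(h)$ be the $(m\times m)$-matrix whose $(i,j)$-entry is $r_ihr_j^{-1}$ if this element lies in $A$, and $0$ otherwise. Then $\rho$ is multiplicative. The constant term of the $(1,1)$-entry of $\rho(h)$ is $1$ if $h=1$, and $0$ otherwise. Hence the number $s$ of solutions of an instance is the constant term of the $(1,1)$-entry $f$ of
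\begin{equation}\label{eq-count}
(\mathrm{Id}+\rho(g_1))\cdots(\mathrm{Id}+\rho(g_k))\,\rho(g^{-1}).
\end{equation}
Let $n$ be the input length. All exponents in $f$ have absolute value at most $Cn$ for a constant $C$. For a prime $p>Cn+1$ we therefore have
\[
\sum_{\xi\in(\mathbb{F}_p^{*})^d}f(\xi)=(p-1)^d\,s\quad\text{in }\mathbb{F}_p .
\]
Since $d$ and $m$ are constants, this sum can be evaluated in space $O(\log n+\log p)$. As $s\le2^n$, we have $s\ne0$ if and only if $s$ is non-zero modulo one of the first $n+1$ primes above $Cn+1$. These primes are polynomially bounded.
\end{proof}

For the Heisenberg group we reduce from graph reachability. The difficulty is that subset sum has no mechanism to make the chosen edges fit together. We obtain one from a sum of squares.

\begin{theorem}\label{thm-heis}
$\SSP(H_3(\Z))$ is $\NL$-hard.
\end{theorem}

\begin{proof}
The following problem is $\NL$-complete.

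\medskip\noindent
Input: A directed graph on $\{0,\ldots,n\}$ such that $p<q$ for every edge $(p,q)$.\\
Question: Is there a path from $0$ to $n$?

\medskip\noindent
To each edge $e=(p,q)$ assign the item
\[
g_e=\bigl(a,\;-3(q^2-p^2),\;3ap^2-a^3\bigr),\qquad\text{where }a=q-p>0 .
\]
List the items by increasing $p$, and take the target $g=(n,-3n^2,-n^3)$. Since $(a,b,c)=(0,1,0)^b(1,0,0)^a(0,0,1)^c$, words of length $O(n^3)$ for these elements can be computed in logspace.

Define $\Phi(x,y,z)=z+x^3$. We have $q^2-p^2=a^2+2ap$, so for $h=(x,y,z)$ formula \eqref{eq-heis} gives
\begin{equation}\label{eq-potential}
\begin{split}
\Phi(hg_e)-\Phi(h)&=3ap^2-a^3-3(a^2+2ap)x+(x+a)^3-x^3\\
&=3a(x-p)^2 .
\end{split}
\end{equation}

Suppose that $g=g_{e_1}\cdots g_{e_r}$ with $e_i=(p_i,q_i)$. Since $\Phi(1)=\Phi(g)=0$, all increments \eqref{eq-potential} along this product vanish. Thus $p_i$ is the first coordinate of $g_{e_1}\cdots g_{e_{i-1}}$ for every $i$. It follows that $p_1=0$, $p_{i+1}=q_i$, and $q_r=n$. So the edges form a path from $0$ to $n$.

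Conversely, the edges of such a path occur in the list in the correct order. The first two coordinates of their product telescope to $n$ and $-3n^2$. By \eqref{eq-potential}, $\Phi$ vanishes on the product, so its third coordinate is $-n^3$.
\end{proof}

Together with Lemma~\ref{lem-contains-heis} and Theorem~\ref{thm-NL-upper}, this yields:

\begin{corollary}\label{cor-nilpotent}
If $G$ is f.g.\ virtually nilpotent but not virtually abelian, then $\SSP(G)$ is $\NL$-complete.
\end{corollary}

\section{Subset sum problems in solvable groups}

All reductions in this section start from \emph{exact cover by $3$-sets}, which is $\NP$-complete \cite{GJ}:

\medskip\noindent
Input: A family $\mathcal{S}$ of $3$-element subsets of $[n]=\{1,\ldots,n\}$, where $n=3k\ge3$.\\
Question: Are there $k$ sets in $\mathcal{S}$ whose union is $[n]$?

\medskip\noindent
We first describe a general encoding, and then choose its ingredients in two ways. Related reductions from covering problems were used for wreath products in \cite{MT,GKLZ}.

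\subsection{Encoding exact covers}

Let $G$ be a group with a homomorphism $\varphi\colon G\to\Z$ and an element $t$ with $\varphi(t)=1$. Put $K=\ker\varphi$. The encoding of $\mathcal{S}$ depends on
\begin{itemize}
\item elements $v_1,\ldots,v_n\in K$,
\item a list of \emph{corrections} $b_1,\ldots,b_M\in K$, and
\item a permutation $\tau$ of $[n]$.
\end{itemize}
Put $W=M+1$ and $T=M+kW$. For $S=\{i,j,l\}$ with $i<j<l$ put $v_S=v_iv_jv_l$. The items are, in this order:
\begin{itemize}
\item for $s=1,\ldots,M$, the two elements $t$ and $t^{-(s-1)}\,b_s\,t^{s}$;
\item for $s=1,\ldots,k$, the \emph{set items} $t^{-M-(s-1)W}\,v_S\,t^{M+sW}$ for all $S\in\mathcal{S}$.
\end{itemize}
The target is
\[
g=v_{\tau(1)}\cdots v_{\tau(n)}\,t^{T}.
\]
We regard items as positions in this list, so that each set item belongs to a definite set $S$.

If $S_1,\ldots,S_k$ is an exact cover, then $v_{S_1}\cdots v_{S_k}=v_{\sigma(1)}\cdots v_{\sigma(n)}$, where the permutation $\sigma$ lists the elements of $S_1,\ldots,S_k$ in turn. The \emph{error} of the cover is
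\[
e=v_{\tau(1)}\cdots v_{\tau(n)}\,\bigl(v_{\sigma(1)}\cdots v_{\sigma(n)}\bigr)^{-1}.
\]
A sequence of items, in any order and possibly with repetitions, is \emph{spurious} if its product is $g$ but the sets belonging to its set items do not cover $[n]$.

\begin{lemma}\label{lem-encoding}
\begin{enumerate}
\item If the error of some exact cover is a subproduct of $b_1,\ldots,b_M$, then $g$ is a subproduct of the items.
\item A sequence of items with product $g$ has length at most $T$ and contains at most $k$ set items. If it is not spurious, then its sets form an exact cover.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), choose one of the two items for each $s\le M$ so that their product is $et^M$. Then choose, for each $s\le k$, the $s$-th set item of $S_s$. The powers of $t$ telescope, and the product is $e\,v_{S_1}\cdots v_{S_k}t^T=g$.

For (2), note that $\varphi$ takes the value $W$ on set items and $1$ on the other items, while $\varphi(g)=T<(k+1)W$. At most $k$ sets of size three can cover $[n]$ only by forming an exact cover.
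\end{proof}

\subsection{Nilpotent-by-abelian groups}

For these groups the elements $v_j$ and the corrections can be written down explicitly. The corrections come from Hall's collection process.

Define \emph{formal commutators} inductively: the symbols $v_1,\ldots,v_n$ have weight one, and the weight of $[u,u']$ is the sum of the weights of $u$ and $u'$. Fix $c$, and list the formal commutators of weight at most $c$ by non-decreasing weight as $u_1,\ldots,u_R$, with $u_j=v_j$ for $j\le n$. Then $R=O(n^c)$.

\begin{lemma}\label{lem-collect}
Let $v_1,\ldots,v_n$ lie in a nilpotent group of class at most $c$. For every permutation $\sigma$, there is a subproduct $U$ of $u_{n+1},\ldots,u_R$ with $v_{\sigma(1)}\cdots v_{\sigma(n)}=v_1\cdots v_nU$.
\end{lemma}

\begin{proof}
We rewrite the left-hand side in steps $l=1,\ldots,R$. Before step $l$, the word is a subproduct of $u_1,\ldots,u_{l-1}$ followed by pairwise distinct symbols from $\{u_l,\ldots,u_R\}$. If $u_l$ occurs, move it to the front of the second part by the rule $xu_l=u_lx[x,u_l]$, and drop commutators of weight above $c$. The new symbols $[x,u_l]$ come after $u_l$ in the list. They are pairwise distinct and are created in no other step, so the invariant is preserved. Each $v_j$ occurs exactly once throughout.
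\end{proof}

To exclude spurious sequences we use a gap lemma of a familiar kind, compare \cite{Len}.

\begin{lemma}\label{lem-gap}
Let $\lambda$ be a non-zero element of a field that is not a root of unity. There is an integer $C\ge1$ such that the following holds whenever $1\le n\le3T$. Let $f_1,\ldots,f_n\in\Z[X,X^{-1}]$ each have exponents in $[-T,T]$ and coefficients whose absolute values sum to at most $n$. If $\sum_j f_j(\lambda)\lambda^{jCT}=0$, then $f_j(\lambda)=0$ for all $j$.
\end{lemma}

\begin{proof}
If $\lambda$ is transcendental over the prime field, take $C=3$. Then the polynomials $f_j(X)X^{jCT}$ involve disjoint sets of exponents, and the claim follows.

Otherwise the characteristic is zero and $\lambda$ is an algebraic number. Consider the places $w$ of $\Q(\lambda)$, normalized so that the product formula holds. As $n\le3^T$, we have $|f_j(\lambda)|_w\le D_w^T$ with constants $D_w\ge1$ that depend only on $\lambda$ and $w$ and are almost all equal to $1$. Put $D=\prod_wD_w$. By the product formula, every non-zero $f_j(\lambda)$ satisfies $D^{-T}\le|f_j(\lambda)|_w\le D^T$ for all $w$.

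By Kronecker's theorem there is a place $w$ with $|\lambda|_w>1$. Let $|\cdot|$ be $|\cdot|_w$, or its square root if $w$ is complex. It satisfies the triangle inequality and the same bounds. If $j$ is maximal with $f_j(\lambda)\neq0$, then
\[
D^{-T}|\lambda|^{jCT}\le nD^T|\lambda|^{(j-1)CT},
\]
and hence $|\lambda|^C\le3D^2$. This is false for large $C$.
\end{proof}

\begin{theorem}\label{thm-deterministic}
Let $G$ be f.g.\ and virtually nilpotent-by-abelian, but not virtually nilpotent. Then $\SSP(G)$, $\KP(G)$, and $\SMP(G)$ are $\NP$-hard.
\end{theorem}

\begin{proof}
Passing to a subgroup of finite index, we may assume that $G$ has a normal subgroup $N$, nilpotent of class $c$, such that $Q=G/N$ is abelian. Since $Q$ is finitely presented, $N/N'$ is a f.g.\ module over the Noetherian ring $\Z[Q]$, where $h\in G$ acts by $x\mapsto hxh^{-1}$. So it has a finite chain of submodules with factors $\Z[Q]/\mathfrak{p}_i$, for prime ideals $\mathfrak{p}_i$.

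Suppose that every element of $Q$ maps to a root of unity in every $\Z[Q]/\mathfrak{p}_i$. Then a subgroup $G_0\supseteq N$ of finite index acts trivially on all factors. Hence $G_0/N'$ is nilpotent, and so is $G_0$ by Theorem~\ref{thm-hall}. This contradicts the hypothesis.

Thus there are $i$ and $t\in G$ such that the image $\lambda$ of $t$ in the domain $\Z[Q]/\mathfrak{p}_i$ is not a root of unity. Let $a\in N$ represent the generator $1$ of the corresponding factor. For $f\in\Z[X,X^{-1}]$ we then have
\begin{equation}\label{eq-ann}
f(t)\cdot a=0\ \text{ in }N/N'\quad\Longrightarrow\quad f(\lambda)=0 .
\end{equation}
As $t$ has infinite order modulo $N$, there is a homomorphism $\varphi\colon N\langle t\rangle\to\Z$ with kernel $N$ and $\varphi(t)=1$.

We apply the encoding inside $N\langle t\rangle$, with $\tau$ the identity and $M=R-n$. This determines $T$, and $n\le3T$. Take $C$ from Lemma~\ref{lem-gap} for the field of fractions of $\Z[Q]/\mathfrak{p}_i$, and put
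\[
v_j=t^{jCT}at^{-jCT},\qquad P=v_1\cdots v_n .
\]
The corrections are $Pu_R^{-1}P^{-1},\ldots,Pu_{n+1}^{-1}P^{-1}$. They all lie in $N'$. Since $c$ is fixed, the instance has polynomial size and is computable in logspace.

By Lemma~\ref{lem-collect}, the error of any exact cover has the form $PU^{-1}P^{-1}$ and is a subproduct of the corrections. So if an exact cover exists, the target is a subproduct of the items, and all three problems have a positive answer.

By Lemma~\ref{lem-encoding}(2), it remains to show that there is no spurious sequence. Suppose that there is one, and that its sets miss $j_0$. Every item has the form $t^{-p}wt^{p'}$ with $w\in N$ and $0\le p\le T$, and every prefix of the sequence has $\varphi$-value in $[0,T]$. Moving all powers of $t$ to the right therefore replaces each $w$ by a conjugate $t^rwt^{-r}$ with $|r|\le T$. Modulo $N'$ the corrections disappear, and comparison with the target gives
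\[
\sum_{j=1}^n f_j(t)\,t^{jCT}\cdot a=0\quad\text{in }N/N'.
\]
Here $f_j$ is $-1$ plus one monomial $X^r$ for each set item in the sequence whose set contains $j$. There are at most $k\le n-1$ such monomials. By \eqref{eq-ann} and Lemma~\ref{lem-gap}, all $f_j(\lambda)$ vanish. But $f_{j_0}=-1$.
\end{proof}

\subsection{Arbitrary solvable groups}

In a general solvable group, the collection process may produce exponentially many different commutators. We therefore replace explicit choices by random ones.

All probability distributions below have finite support. For a distribution $\mu$ on a group, let $\|\mu\|$ be the largest probability of a single element. For a distribution $\nu$, let $c_1,c_2,\ldots$ be independent samples from $\nu$, and let $C_j$ be the set of subproducts of $c_1,\ldots,c_j$, with $C_0=\{1\}$. Define
\[
q_m(\nu)=\Pr\bigl[\,c_{m+1}\notin C_m^{-1}C_m\,\bigr].
\]
Moreover, let $\nu^{[m]}$ be the distribution of $c_1^{\varepsilon_1}\cdots c_{m^2}^{\varepsilon_{m^2}}$, where the $\varepsilon_j$ are independent uniform bits, independent of the $c_j$.

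The following lemma is based on the doubling argument for subproducts that goes back to Erd\H{o}s and R\'enyi \cite{ER} and Babai and Szemer\'edi \cite{BS}.

\begin{lemma}\label{lem-doubling}
If $q_m(\nu)\ge1/2$, then $\|\nu^{[m]}\|\le2^{1-m/4}$.
\end{lemma}

\begin{proof}
Call an index $j\le m$ \emph{fresh} if $c_j\notin C_{j-1}^{-1}C_{j-1}$, and let $F$ be the number of fresh indices. The samples $c_j$ and $c_{m+1}$ have the same distribution, both are independent of $C_{j-1}$, and $C_{j-1}\subseteq C_m$. So $j$ is fresh with probability at least $q_m(\nu)$. Hence the expectation of $F$ is at least $m/2$. As $F\le m$, we get $\Pr[F\ge m/4]\ge1/3$.

Now fix $c_1,\ldots,c_m$, and let $\eta_j$ be the distribution of $c_1^{\varepsilon_1}\cdots c_j^{\varepsilon_j}$. Then $\eta_j$ is the average of $\eta_{j-1}$ and its right translate by $c_j$, so $\|\eta_j\|\le\|\eta_{j-1}\|$. If $j$ is fresh, then the supports $C_{j-1}$ and $C_{j-1}c_j$ are disjoint, and $\|\eta_j\|=\|\eta_{j-1}\|/2$. Thus $\|\eta_m\|\le2^{-F}$.

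Finally, split $c_1,\ldots,c_{m^2}$ into $m$ consecutive blocks of length $m$, and count fresh indices in each block separately. With probability at least $1-(2/3)^m$, some block has at least $m/4$ of them. In this case, condition on all $c_j$ and on the bits outside the first such block. Then the whole product takes any given value with probability at most $2^{-m/4}$. Altogether, $\|\nu^{[m]}\|\le2^{-m/4}+(2/3)^m\le2^{1-m/4}$.
\end{proof}

\begin{theorem}\label{thm-randomized}
Let $G$ be f.g.\ and virtually solvable, but not virtually nilpotent. Then $\SSP(G)$, $\KP(G)$, and $\SMP(G)$ are $\NP$-hard under randomized reductions.
\end{theorem}

\begin{proof}
We may assume that $G$ is solvable. Let $l$ be minimal such that $G^{(l)}/G^{(l+1)}$ is infinite. Then $G^{(l)}$ has finite index, so it is f.g.\ and maps onto $\Z$. Replacing $G$ by $G^{(l)}$, we obtain $\varphi$, $t$, and $K=\ker\varphi$ as in the encoding. Fix $d\ge1$ with $K^{(d)}=1$. By Theorem~\ref{thm-rosenblatt}, fix $x,y\in G$ that freely generate a free semigroup.

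Let $\mathcal{S}$ be an instance on $[n]$. We assume that $n$ exceeds a constant depending on $G$, since smaller instances can be solved directly. Put
\[
m_i=n^{2(d-i)}\qquad(-1\le i\le d-1).
\]
We define distributions $\mu_i$ and $\nu_i$ on $K$ for $0\le i\le d-1$:
\begin{itemize}
\item $\mu_0$ is the distribution of $wt^{-\varphi(w)}$, where $w$ is a product of $m_{-1}$ factors chosen independently and uniformly from $\{xy,yx\}$.
\item $\nu_i$ is the distribution of $w_{\rho(1)}\cdots w_{\rho(n)}(w_1\cdots w_n)^{-1}$, where $w_1,\ldots,w_n$ are independent samples from $\mu_i$ and $\rho$ is an independent uniform permutation of $[n]$.
\item $\mu_i=\nu_{i-1}^{[m_{i-1}]}$ for $i\ge1$.
\end{itemize}
Each of these is sampled from polynomially many samples of the previous one. As $d$ is constant, words distributed according to any of them can be produced in polynomial time.

\medskip\noindent
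\emph{Claim 1:} There is an $i\in\{0,\ldots,d-1\}$ with
\[
q_{m_i}(\nu_i)<1/2\qquad\text{and}\qquad\|\mu_i\|\le2^{1-n^2m_i/4}.
\]

\noindent
\emph{Proof of Claim 1.} If $\mu_i$ is supported in $K^{(i)}$, then $\nu_i$ is supported in $K^{(i+1)}$, and hence so is $\mu_{i+1}$. Therefore $\nu_{d-1}$ is concentrated on the identity, and $q_{m_{d-1}}(\nu_{d-1})=0$. Let $i$ be minimal with $q_{m_i}(\nu_i)<1/2$, and note that $m_{i-1}=n^2m_i$. If $i>0$, then Lemma~\ref{lem-doubling} for $\nu_{i-1}$ gives the bound on $\|\mu_i\|$. If $i=0$, then the $2^{m_{-1}}$ possible elements $w$ are distinct and have the same $\varphi$-value, so $\|\mu_0\|=2^{-m_{-1}}$.

\medskip
The \emph{instance of level $i$} is the encoding of $\mathcal{S}$ with the following ingredients, where $m=m_i$ and all choices are independent. The elements $v_1,\ldots,v_n$ are drawn from $\mu_i$, and $\tau$ is uniform. The $M=2m$ corrections are
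\[
c_m^{-1},\ldots,c_1^{-1},\,c_1,\ldots,c_m,
\]
where $c_1,\ldots,c_m$ are drawn from $\nu_i$. In particular, the corrections do not depend on $v_1,\ldots,v_n$. Their subproducts form the set $C_m^{-1}C_m$. In the next two claims, $i$ is as in Claim~1.

\medskip\noindent
\emph{Claim 2:} If $\mathcal{S}$ has an exact cover, then with probability greater than $1/2$ the target is a subproduct of the items.

\medskip\noindent
\emph{Proof of Claim 2.} Fix an exact cover, with associated permutation $\sigma$, before the random choices are made. Put $w_j=v_{\sigma(j)}$ and $\rho=\sigma^{-1}\circ\tau$. The $w_j$ are independent samples from $\mu_i$, and $\rho$ is uniform and independent of them. The error of the cover is
\[
e=w_{\rho(1)}\cdots w_{\rho(n)}(w_1\cdots w_n)^{-1}.
\]
So $e$ has distribution $\nu_i$, whatever the cover is, and it is independent of $c_1,\ldots,c_m$. Hence $e\in C_m^{-1}C_m$ with probability $1-q_m(\nu_i)>1/2$. Now apply Lemma~\ref{lem-encoding}(1).

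\medskip\noindent
\emph{Claim 3:} The probability that there is a spurious sequence is at most $1/4$.

\medskip\noindent
\emph{Proof of Claim 3.} Fix a sequence of at most $T$ positions in the list of items whose sets miss some $j\in[n]$. Condition on $\tau$, on the corrections, and on all $v_r$ with $r\ne j$. This determines the product of the sequence. The target now has the form $hv_jh'$ with $h$ and $h'$ fixed. So the two agree for only one value of $v_j$, which has probability at most $\|\mu_i\|$.

The number of items is $I\le4m+n^4$, which is polynomial in $n$. Moreover, $T=2m+k(2m+1)\le3nm$. By Lemma~\ref{lem-encoding}(2) and Claim~1, the probability in question is at most
\[
(I+1)^T\,\|\mu_i\|\le2^{\,O(nm\log n)+1-n^2m/4}.
\]
This is at most $1/4$ for large $n$.

\medskip
The algorithm does not know which level satisfies Claim~1, so it builds an instance of every level. Whenever the oracle answers positively, it extracts a sequence of items with product $g$, as follows.
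\begin{itemize}
\item For $\SSP$ and $\KP$, let $h$ be the first item. Ask whether the instance remains solvable when $h$ is deleted. If so, delete $h$. If not, record $h$ and replace $g$ by $h^{-1}g$; for $\SSP$, also delete $h$.
\item For $\SMP$, find an item $h$ such that $h^{-1}g$ lies in the submonoid, record $h$, and replace $g$ by $h^{-1}g$.
\end{itemize}
Repeat this until $\varphi(g)=0$. The instance stays solvable and all items have positive $\varphi$-value, so at that point $g=1$ and at most $T$ items have been recorded. The algorithm accepts if, for some level, the sets of the recorded set items form an exact cover.

It never accepts a negative instance. For a positive instance, Claims 2 and 3 and Lemma~\ref{lem-encoding}(2) show that it accepts with probability at least $1/4$. The polynomially many uniform permutations can be generated from fair coins with total failure probability below $1/20$, and we reject on failure. Four independent repetitions then raise the acceptance probability above $1/2$.
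\end{proof}

Theorem~\ref{thm-abelian}, Corollary~\ref{cor-nilpotent}, and Theorem~\ref{thm-randomized} together give the classification.

\begin{theorem}\label{thm-main}
Let $G$ be a f.g.\ virtually solvable group.
\begin{enumerate}
\item If $G$ is virtually abelian, then $\SSP(G)$ is in $\Log$.
\item If $G$ is virtually nilpotent but not virtually abelian, then $\SSP(G)$ is $\NL$-complete.
\item If $G$ is not virtually nilpotent, then $\SSP(G)$ is $\NP$-hard under randomized reductions.
\end{enumerate}
\end{theorem}

\begin{remark}
One cannot claim membership in $\NP$ in case (3), because $\SSP(G)$ contains the word problem, which is undecidable for some f.g.\ solvable groups. If the word problem of $G$ is in $\NP$, then so is $\SSP(G)$. We leave open whether case (3) always holds under deterministic reductions.
\end{remark}

\section{Subset sum problems in linear groups}

For linear and metabelian groups, no randomness is needed.

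\begin{corollary}\label{cor-complete}
Let $G$ be a f.g.\ group that is not virtually nilpotent. If $G$ is metabelian, or linear and virtually solvable, then $\SSP(G)$ is $\NP$-complete.
\end{corollary}

\begin{proof}
In both cases $G$ is virtually nilpotent-by-abelian (in the linear case by Theorem~\ref{thm-tits}), so Theorem~\ref{thm-deterministic} gives hardness. The word problem of a f.g.\ linear group is in $\Log$ \cite{LiZa,Sim}, and a f.g.\ metabelian group embeds in a finite direct product of linear groups \cite{Weh}. So a guessed solution can be verified in polynomial time.
\end{proof}

With the Tits alternative we can also drop solvability. This gives converses to Theorems~\ref{thm-abelian} and~\ref{thm-NL-upper} for all linear groups.

\begin{corollary}
Let $G$ be a f.g.\ linear group.
\begin{enumerate}
\item Assume $\Log\neq\NL$. Then $\SSP(G)\in\Log$ if and only if $G$ is virtually abelian.
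\item Assume $\NL\neq\LogCFL$. Then $\SSP(G)\in\NL$ if and only if $G$ is virtually nilpotent.
\end{enumerate}
\end{corollary}

\begin{proof}
Suppose that $G$ is not virtually nilpotent. By Theorem~\ref{thm-tits}, it contains a free group of rank two or satisfies the hypothesis of Corollary~\ref{cor-complete}. In the first case $\SSP(G)$ is $\LogCFL$-hard by Theorem~\ref{thm-free}, and in the second it is even $\NP$-hard. The remaining groups are covered by parts (1) and (2) of Theorem~\ref{thm-main}.
\end{proof}

\section{Products of three subgroups in nilpotent groups}

The undecidability proof for four subgroups in \cite{KLZ} produces each multiplication from a commutator, which has four factors. One factor can be saved by using squares instead: a suitable cyclic subgroup of $H_3(\Z)$ already traces out a parabola.

\begin{theorem}\label{thm-three}
There are a constant $d$ and fixed f.g.\ abelian subgroups $G_1,G_2,G_3$ of $H_3(\Z)^d$ such that membership in $G_1G_2G_3$ is undecidable.
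\end{theorem}

\begin{proof}
By Matiyasevich's theorem \cite{Mat}, there is a fixed integer polynomial $P$ for which it is undecidable whether a given $r\in\N$ is a value of $P$ at an integer point. Introduce variables for the intermediate results in the evaluation of $P$, and eliminate products with $2xy=(x+y)^2-x^2-y^2$. This turns $P=r$ into a system of linear equations and equations $2x^2-2y=0$. So it has the form
\begin{equation}\label{eq-system}
2\ell_j(\mathbf{x})^2+m_j(\mathbf{x})=r_j\qquad(1\le j\le d)
\end{equation}
in unknowns $\mathbf{x}\in\Z^n$. The $\ell_j$ and $m_j$ are fixed integer linear forms, and only the right-hand sides depend on $r$.

Let $G_1=\{(0,\beta,0):\beta\in\Z\}^d$ and $G_3=\{(\alpha,0,0):\alpha\in\Z\}^d$. Define $\psi\colon\Z^n\to H_3(\Z)^d$ by letting the $j$-th component of $\psi(\mathbf{x})$ be
\[
\bigl(2\ell_j(\mathbf{x}),\;2\ell_j(\mathbf{x}),\;2\ell_j(\mathbf{x})^2+m_j(\mathbf{x})\bigr).
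\]
By \eqref{eq-heis}, $\psi$ is a homomorphism. Its image $G_2$ is therefore a f.g.\ abelian subgroup. Again by \eqref{eq-heis},
\[
(0,\beta,0)(a,b,c)(\alpha,0,0)=(a+\alpha,\;b+\beta,\;c).
\]
Thus $G_1\psi(\mathbf{x})G_3$ consists of all tuples that have the same third coordinates as $\psi(\mathbf{x})$. Consequently, $\bigl((0,0,r_1),\ldots,(0,0,r_d)\bigr)$ lies in $G_1G_2G_3$ if and only if \eqref{eq-system} has a solution.
\end{proof}

\begin{remark}
Both parameters in Theorem~\ref{thm-three} are optimal. The group is nilpotent of class two, and in an abelian group a product of subgroups is a subgroup. A product of two subgroups of a polycyclic group is closed in the profinite topology \cite{LW}, and therefore has decidable membership.
\end{remark}

\begin{thebibliography}{99}

\bibitem{BS} L.~Babai and E.~Szemer\'edi. On the complexity of matrix group problems~I. In \emph{Proc.\ FOCS 1984}, 229--240.

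\bibitem{EJT} M.~Elberfeld, A.~Jakoby, and T.~Tantau. Algorithmic meta theorems for circuit classes of constant and logarithmic depth. ECCC Report TR11-128, 2011.

\bibitem{ER} P.~Erd\H{o}s and A.~R\'enyi. Probabilistic methods in group theory. \emph{J.~Analyse Math.} 14 (1965), 127--138.

\bibitem{GKLZ} M.~Ganardi, D.~K\"onig, M.~Lohrey, and G.~Zetzsche. Knapsack problems for wreath products. In \emph{Proc.\ STACS 2018}, LIPIcs 96.

\bibitem{GJ} M.~R. Garey and D.~S. Johnson. \emph{Computers and Intractability}. Freeman, 1979.

\bibitem{Hall} P.~Hall. Some sufficient conditions for a group to be nilpotent. \emph{Illinois J.~Math.} 2 (1958), 787--801.

\bibitem{KLZ} D.~K\"onig, M.~Lohrey, and G.~Zetzsche. Knapsack and subset sum problems in nilpotent, polycyclic, and co-context-free groups. In \emph{Algebra and Computer Science}, Contemp.\ Math.\ 677, AMS, 2016. arXiv:1507.05145.

\bibitem{LR} J.~C. Lennox and D.~J.~S. Robinson. \emph{The Theory of Infinite Soluble Groups}. Oxford University Press, 2004.

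\bibitem{LW} J.~C. Lennox and J.~S. Wilson. On products of subgroups in polycyclic groups. \emph{Arch.\ Math.} 33 (1979), 305--309.

\bibitem{Len} H.~W. Lenstra, Jr. Finding small degree factors of lacunary polynomials. In \emph{Number Theory in Progress}, vol.~1, de Gruyter, 1999, 267--276.

\bibitem{LiZa} R.~J. Lipton and Y.~Zalcstein. Word problems solvable in logspace. \emph{J.~ACM} 24 (1977), 522--526.

\bibitem{LZ} M.~Lohrey and G.~Zetzsche. Knapsack in graph groups. \emph{Theory Comput.\ Syst.} 62 (2018), 192--246.

\bibitem{Mat} Yu.~V. Matiyasevich. \emph{Hilbert's Tenth Problem}. MIT Press, 1993.

\bibitem{MT} A.~Mishchenko and A.~Treier. On NP-completeness of subset sum problem for lamplighter group. \emph{J.~Phys.: Conf.\ Ser.} 1050 (2018), 012055.

\bibitem{MNU} A.~Myasnikov, A.~Nikolaev, and A.~Ushakov. Knapsack problems in groups. \emph{Math.\ Comp.} 84 (2015), 987--1016.

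\bibitem{NU} A.~Nikolaev and A.~Ushakov. Subset sum problem in polycyclic groups. \emph{J.~Symbolic Comput.} 84 (2018), 84--94. arXiv:1703.07406.

\bibitem{Ros} J.~M. Rosenblatt. Invariant measures and growth conditions. \emph{Trans.\ Amer.\ Math.\ Soc.} 193 (1974), 33--53.

\bibitem{Sim} H.-U. Simon. Word problems for groups and contextfree recognition. In \emph{Proc.\ FCT 1979}, Akademie-Verlag, 417--422.

\bibitem{Tits} J.~Tits. Free subgroups in linear groups. \emph{J.~Algebra} 20 (1972), 250--270.

\bibitem{Weh} B.~A.~F. Wehrfritz. On finitely generated soluble linear groups. \emph{Math.~Z.} 170 (1980), 155--167.

\end{thebibliography}

\end{document}
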